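\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\At}{A\langle t\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}
\title[Lie's theorem in Banach algebras]{The failure of Lie's theorem for Banach algebras generated by solvable Lie algebras}
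\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Banach algebra generated by a solvable Lie subalgebra need not be commutative modulo its radical. In fact, there is a closed metabelian Lie algebra of quasinilpotent operators on a Hilbert space that generates, as a Banach algebra, an irreducible $C^*$-algebra. More generally, every finitely generated Lie algebra whose lower central series does not stabilize has a representation with such a closed hull. For finitely generated metabelian Lie algebras this condition is also necessary. It follows that the Banach-algebraic form of Lie's theorem holds throughout a variety of Lie algebras exactly when the variety is nilpotent. The proof combines degenerations of triangular representations with Borel's fixed point theorem. The same construction gives a $C^*$-algebra with a dense nil subalgebra on two generators.
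\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s1}

This paper is concerned with the range of validity of Lie's theorem in Banach algebras\footnote{All algebras are complex. Associative algebras and their homomorphisms are unital, apart from ideals and algebras described as nil, nilpotent or non-unital. The $C^*$-algebras we construct have no identity.}. For matrices, the theorem is equivalent to the assertion that the associative algebra generated by a solvable Lie algebra is commutative modulo the radical. This formulation makes sense in every Banach algebra, and it is the one that gives access to Gelfand theory and to spectral mapping theorems for non-commuting operators.

Infinite-dimensional versions of Lie's theorem were studied by Vasilescu \cite{Va} and by Gurarii and Lyubich \cite{GL}. In the 1980s Turovskii \cite{T1,T2} proved that a Banach algebra $B$ topologically generated by a Lie subalgebra $\fg$ is commutative modulo its Jacobson radical $\Rad B$ in each of the following cases (see also \cite[\S\,24]{BS}, \cite{BN} and \cite[\S\,5]{ST5}).

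A.~$\fg$ is solvable and finite dimensional.

B.~$\fg$ is nilpotent, of arbitrary dimension.

These results leave two questions, which correspond to the theorems of Lie and Engel.

1.~Is $B/\Rad B$ commutative whenever $\fg$ is solvable?

2.~If $\fg$ is closed and consists of quasinilpotent elements, is it contained in $\Rad B$?

To our knowledge, neither has been answered, and later progress has relied on compactness. Shulman and Turovskii \cite{ST0} solved Wojty\'nski's problem by proving that Lie algebras of compact quasinilpotent operators are triangularizable. They also obtained commutativity modulo the radical for hypocompact algebras generated by closed Engel Lie subalgebras \cite[\S\,5]{ST2}. Cao \cite{C2,C3} treated polynomially compact operators and essentially nilpotent Lie algebras. The recent examples of quasinilpotent Hilbert space operators without invariant subspaces (see \cite{IS}) do not bear on either question, since a single operator generates a commutative algebra.

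We answer both questions in the negative by one example. There are operators $X$ and $Y$ on $\ell^2$ with
$$
XY-YX=Y^2
$$
such that the norm closure of the polynomials in $X$ and $Y$ without constant term is an \emph{irreducible $C^*$-algebra}. In particular, $X^*$ and $Y^*$ are norm limits of such polynomials. The closed Lie algebra generated by $X$ and $Y$ is nevertheless metabelian, and all its elements are quasinilpotent (Theorem~\ref{t:jordan}).

The closest earlier constructions are the nil algebra with semisimple norm closure found by Hadwin, Nordgren, Radjabalipour, Radjavi and Rosenthal \cite{H}, and Read's $C^*$-algebra with a dense nil subalgebra (see \cite[\S\,4]{Sk} for an account and a generalization). We borrow from Read the idea of tensoring with nilpotent matrices that are almost self-adjoint. In those examples new generators may be adjoined at every step. Here the algebra is prescribed in advance, so every new operator has to be a polynomial in the old generators, and all relations have to hold exactly.

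Two ideas overcome this difficulty. The first is that, in an algebra without linear identities $\sum a_ixb_i=0$, an element of high degree can imitate a free variable. The precise hypothesis, that of a \emph{separating filtration}, is introduced in \S\,\ref{s2}, and the approximation theorem is proved in~\S\,\ref{s3}. The second idea serves to verify this hypothesis for enveloping algebras. We consider the two-sided action of a nilpotent group on itself and use Borel's fixed point theorem to degenerate the stabilizers to a normal subgroup lying deep in the lower central series.

The main results are collected in \S\,\ref{ss:main}. Theorem~\ref{t:main} produces, from a separating filtration, a representation with self-adjoint norm closure. Theorem~\ref{t:lie} applies it to every finitely generated Lie algebra whose lower central series does not stabilize, and Theorem~\ref{t:met} gives the converse in the metabelian case. As a consequence, Turovskii's result in Case~B cannot be extended to any non-nilpotent variety of Lie algebras. In \S\,\ref{s5} we treat the pair $X,Y$, the quantum plane and nil algebras.

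\section{Separating filtrations}
\label{s2}

\subsection{Definition and a finiteness lemma}

By a \emph{filtration} of an algebra $A$ we mean a chain of ideals $A=F^0\supset F^1\supset\cdots$ of finite codimension such that $\dim A/F^1=1$ and $F^iF^j\subset F^{i+j}$. The character with kernel $F^1$ is denoted by $\chi$. For $\Phi=\sum a_i\otimes b_i\in A\otimes A$ and $x\in A$ we write
$$
\Phi(x):=\sum a_ixb_i,\qquad\text{and we put}\quad J_n:=F^n\otimes A+A\otimes F^n .
$$
Every element of $J_c$ maps $F^N$ into $F^{N+c}$. We require a weak converse.

\begin{definition}
\label{d:sep}
A filtration is \emph{separating} if for every $n\ge1$ there is $c\ge n$ with the following property: if $\Phi(F^N)\subset F^{N+c}$ for all sufficiently large $N$, then $\Phi\in J_n$.
\end{definition}

The induced filtration of $A/\bigcap_N F^N$ is then also separating.

\begin{lemma}
\label{l:fin}
Let the filtration be separating, let $n$ and $c$ be as in Definition~\ref{d:sep}, and let $r\ge1$. Then there are integers $0=N_0<N_1<\dots<N_s$ with $N_i\ge N_{i-1}+c$ and $N_1\ge r$, and elements $q_i\in F^{N_i}$ $(1\le i\le s)$, such that
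\begin{equation}
\label{e:fin}
\Phi(q_i)\in F^{N_i+c}\ \text{ for } i=1,\dots,s\quad\Longrightarrow\quad \Phi\in J_n .
\end{equation}
\end{lemma}

\begin{proof}
We choose the pairs $(N_i,q_i)$ successively. The tensors that satisfy the conditions imposed so far form a subspace containing $J_c$. If it contains some $\Phi\notin J_n$, then there are arbitrarily large $N$ and $q\in F^N$ with $\Phi(q)\notin F^{N+c}$. Adding such a pair makes the subspace smaller. Since $J_c$ has finite codimension, the process stops.
\end{proof}

\subsection{Graded algebras}

In the graded case there is a simple criterion. Its proof is the shortening argument familiar from Martindale's work on generalized identities \cite{Ma}.

\begin{proposition}
\label{p:gr}
Let $A=\bigoplus_{j\ge0}A_j$ be an infinite-dimensional graded algebra with $A_0=\CC$ and $\dim A_j<\infty$. Suppose that

{\rm(G1)}~the product of two non-zero graded ideals is non-zero;

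{\rm(G2)}~if $a$ and $b$ are homogeneous and $axb=bxa$ for all $x\in A$, then $a$ and $b$ are linearly dependent.

Then the filtration $F^N:=\bigoplus_{j\ge N}A_j$ is separating.
\end{proposition}

\begin{proof}
We claim that a non-zero homogeneous tensor cannot vanish on any $F^N$. Otherwise, take such a tensor $\Phi=\sum_{i=1}^l a_i\otimes b_i$ with homogeneous factors and with $l$ minimal. Then the $a_i$ are linearly independent, and so are the $b_i$. For a homogeneous $y$ put
$$
\Psi:=\sum_{i=2}^l(a_iya_1-a_1ya_i)\otimes b_i .
$$
This tensor is homogeneous, and $\Psi(x)=\Phi(ya_1x)-a_1y\Phi(x)=0$ for $x\in F^N$. By minimality $\Psi=0$, that is, $a_iya_1=a_1ya_i$ for all $i$ and $y$. Now (G2) gives $l=1$, and $a_1F^Nb_1=0$ contradicts (G1). The claim is proved.

If $\Phi(F^N)\subset F^{N+2n}$ for all large $N$, then each homogeneous component of $\Phi$ of degree less than $2n$ vanishes on some $F^N$ and so is zero. Hence $\Phi\in J_n$.
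\end{proof}

\begin{example}
\label{e:planes}
The \emph{Jordan plane} and the \emph{quantum plane} are generated by elements $x,y$ of degree~$1$ with the relations $xy-yx=y^2$ and $xy=\zeta yx$, respectively. We assume that $\zeta\ne0$ is not a root of unity. Both algebras are Noetherian domains, so (G1) holds.

Their division rings of fractions are those of the Weyl algebra (because $y^{-1}x-xy^{-1}=1$) and of the quantum torus. These two algebras are simple with centre $\CC$, so the division rings also have centre $\CC$. If $b\ne0$ and $aub=bua$ for all $u$, then $a$ commutes with $b$ and $b^{-1}a$ is central. Thus (G2) holds, and both planes have separating filtrations.
\end{example}

\section{Approximation of nilpotent representations}
\label{s3}

In this section $A$ is an algebra with a separating filtration and $\cN$ is a von Neumann algebra on a Hilbert space $K$. (The case $\cN=\CC$ suffices for the applications to Lie algebras.) A \emph{representation of size $d$} is a homomorphism to the matrix algebra $M_d(\cN)$. Scalar matrices are regarded as elements of $M_d(\cN)$.

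Let $\At$ be the free product of $A$ and $\CC[t]$. Extend $\chi$ to $\At$ by $\chi(t)=0$, and write $\chi_m$ for the direct sum of $m$ copies of $\chi$. A representation of $A$ is \emph{nilpotent} if it vanishes on some $F^n$. A representation $\sigma$ of $\At$ is \emph{nilpotent} if it vanishes on some $F^n$ and the algebra $\sigma(\ker\chi)$ is nilpotent.

\begin{definition}
Let $r\ge1$. A representation $\sigma$ of $\At$ of size $d$ is \emph{$r$-approximable} if for every finite set $E\subset A$ and every $\eps>0$ there are $m\ge0$, a nilpotent representation $\rho$ of $A$ of size $d+m$ and $q\in F^r$ such that
$$
\|\rho(a)-\sigma(a)\oplus\chi_m(a)\|<\eps\quad(a\in E),\qquad \|\rho(q)-\sigma(t)\oplus0\|<\eps .
$$
\end{definition}

\begin{theorem}
\label{t:app}
Every nilpotent representation of $\At$ is $r$-approximable for every~$r$.
\end{theorem}

We use the following triangular form. Let $R\subset M_d(\cN)$ be a nilpotent algebra, put $K_j:=\{\xi\in K^d\colon R^j\xi=0\}$ and $K_0:=0$, and let $p_j$ be the projection onto $K_j\ominus K_{j-1}$. Only finitely many $p_j$ are non-zero, they belong to $M_d(\cN)$, and
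\begin{equation}
\label{e:tri}
\sum_j p_j=1,\qquad p_iRp_j=0\quad\text{when } i\ge j .
\end{equation}
If $S_\tau:=\sum\tau^jp_j$ for $\tau>0$, then
\begin{equation}
\label{e:contr}
\lim_{\tau\to0}\|S_\tau^{-1}XS_\tau\|=0\qquad(X\in R).
\end{equation}

\begin{lemma}
\label{l:perm}
Fix $r\ge1$.

{\rm(A)}~The class of $r$-approximable representations is stable under similarities in $M_d(\cN)$, pointwise norm limits and finite multiples.

{\rm(B)}~If a nilpotent $r$-approximable representation is block triangular with respect to a decomposition $d=d_1+d_2$, then both diagonal blocks are $r$-approximable.

{\rm(C)}~Let $\Lambda$ be a finite-dimensional quotient of $\At$ whose left regular representation $\lambda$ is nilpotent and $r$-approximable. Then every representation that factors through $\Lambda$ is $r$-approximable.
\end{lemma}

\begin{proof}
Part~(A) is immediate from the definition.

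(B)~Let $\sigma_1$ and $\sigma_2$ be the diagonal blocks. Conjugating by $1\oplus\tau1$ and passing to a limit, we see that $\sigma_1\oplus\sigma_2$ is $r$-approximable. By \eqref{e:contr} applied to $\sigma_2(\ker\chi)$, so is $\sigma_1\oplus\chi_{d_2}$, and hence so is $\sigma_1$. The same argument applies to $\sigma_2$.

(C)~Let $\sigma$ be a representation of $\Lambda$ of size $d$, and let $e_0=1,e_1,\dots,e_l$ be a basis of $\Lambda$. The multiple $\lambda\otimes1$ of $\lambda$ acts on $\Lambda\otimes K^d$. The map
$$
\sum_{i=0}^l e_i\otimes\xi_i\mapsto\Bigl(\sum_{i=0}^l\sigma(e_i)\xi_i,\ \xi_1,\dots,\xi_l\Bigr)
$$
is an invertible element of $M_{(l+1)d}(\cN)$, and its first coordinate intertwines $\lambda\otimes1$ with $\sigma$. So $\lambda\otimes1$ is similar to a block triangular representation having $\sigma$ as a diagonal block. Apply (A) and~(B).
\end{proof}

Let $\Lambda_{n,k}$ be the quotient of $\At$ by the ideal generated by $F^n$ and by all products containing $k+1$ factors $t$. As a vector space,
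$$
\Lambda_{n,k}=\bigoplus_{j=0}^k(A/F^n)^{\otimes(j+1)} .
$$
In the regular representation $\lambda_{n,k}$, the algebra $A$ acts on the first tensor factor, while $t$ annihilates the last summand and acts on the others by $v\mapsto1\otimes v$. This representation is nilpotent, since a sufficiently long product of elements of $F^1\cup\{t\}$ contains either $k+1$ factors $t$ or $n$ consecutive factors from $F^1$. Every nilpotent representation of $\At$ factors through some $\Lambda_{n,k}$.

\begin{lemma}
\label{l:two}
The representation $\lambda_{n,1}$ is $r$-approximable for all $n$ and $r$.
\end{lemma}

\begin{proof}
Take $c$, $N_i$ and $q_i$ from Lemma~\ref{l:fin}. Let $\lambda$ be the representation of $A$ by left multiplication on $W:=A/F^{N_s+c}$. Write $W=\bigoplus_{j<N_s+c}W_j$, where $W_j$ is a complement of $F^{j+1}$ in $F^j$. Put
$$
\nu(j):=\begin{cases}N_i&\text{if }N_i\le j<N_i+c\text{ for some }i\in\{0,\dots,s\},\\ j&\text{otherwise},\end{cases}
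$$
and $w(j):=3^{\nu(j)}-1$. The function $\nu$ is non-decreasing and $j-c<\nu(j)\le j$. Let $D_\tau$ act on $W_j$ as the scalar $\tau^{w(j)}$, and set
$$
\rho_\tau(a):=D_\tau\lambda(a)D_\tau^{-1},\qquad q(\tau):=\sum_{i=1}^s\tau^{-w(N_i)}q_i\in F^r .
$$

The block of $\lambda(a)$ from $W_j$ to $W_k$ vanishes unless $k\ge j$, and conjugation multiplies it by $\tau^{w(k)-w(j)}$. Hence $\rho_\tau$ converges as $\tau\to0$. The limit $\rho_0$ is the direct sum of the modules $F^{N_i}/F^{N_i+c}$, $0\le i\le s$, and of copies of $\chi$.

The block of $\lambda(q_i)$ from $W_j$ to $W_k$ vanishes unless $k\ge N_i+j$. It enters $\rho_\tau(q(\tau))$ with the factor
$$
\tau^{\,w(k)-w(j)-w(N_i)} .
$$
If $j<c$, then $w(j)=0$. In this case the exponent is non-negative, and it is zero exactly when $k<N_i+c$. If $j\ge c$, then, since also $N_i\ge c$,
$$
\nu(k)\ge N_i+j-c+1\ge\max(N_i,j)+1,
$$
and the exponent is positive. Thus $\rho_\tau(q(\tau))$ converges to the operator $Q$ given on the summand $A/F^c$ by
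$$
Qv=(q_iv+F^{N_i+c})_{i=1}^s
$$
and equal to zero on the other summands.

So $\rho_0$ and $t\mapsto Q$ define an $r$-approximable representation of $\At$. It is nilpotent, because $\rho_0(F^{N_s+c})=0$ and the operators $Q$ and $\rho_0(a)$, $a\in F^1$, are strictly triangular. The vectors
$$
\bigl(v,\ (\Phi(q_i)+F^{N_i+c})_{i=1}^s\bigr),\qquad v\in A/F^c,\quad\Phi\in A\otimes A,
$$
form a submodule. By \eqref{e:fin}, sending such a vector to $(v+F^n,\Phi+J_n)$ gives a well-defined homomorphism of this submodule onto $\Lambda_{n,1}$. It remains to apply Lemma~\ref{l:perm}(B) twice, after scalar changes of basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:app}]
We show by induction on $k$ that all representations factoring through an algebra $\Lambda_{n,k}$ are $r$-approximable for all $r$. By Lemma~\ref{l:perm}(C), it suffices to consider $\lambda_{n,k}$. The case $k=1$ is Lemma~\ref{l:two}.

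Let $k\ge2$. We may assume that $r\ge n$. Separating the last summand of $\Lambda_{n,k}$, on which $A$ acts by a representation $\mu$, we have
$$
\lambda_{n,k}(a)=\lambda_{n,k-1}(a)\oplus\mu(a),\qquad \lambda_{n,k}(t)=(\lambda_{n,k-1}(t)\oplus0)+Q,
$$
where $Q$ maps the first block into the second and annihilates the second.

Given $E$ and $\eps$, choose $\rho$ and $q\in F^r$ approximating $\lambda_{n,k-1}$. Extend $Q$ by zero to the additional summand in the space of $\rho$. Since $Q(\rho\oplus\mu)(a)Q=0$ for all $a$, the representation defined by $\rho\oplus\mu$ and $t\mapsto Q$ factors through some $\Lambda_{n',1}$. Approximate it within $\eps$, using the finite set $E\cup\{q\}$, by $\rho'$ and $q'\in F^r$. As $\mu(q)=0$, the representation $\rho'$ and the element $q+q'$ approximate $\lambda_{n,k}$ within $3\eps$, after a permutation of the summands.
\end{proof}

\section{Self-adjoint closures and Lie's theorem}
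\label{s4}

\subsection{The Lie property}

We say that a Lie algebra $\fg$ has the \emph{Lie property} if $B/\Rad B$ is commutative for every Banach algebra $B$ topologically generated by a homomorphic image of $\fg$. The terms of the lower central series are denoted by $\gamma_1=\fg$ and $\gamma_{n+1}=[\fg,\gamma_n]$. The series \emph{stabilizes} if $\gamma_n=\gamma_{n+1}$ for some $n$. We recall the short proof of Turovskii's result in the nilpotent case.

\begin{proposition}[Turovskii]
\label{p:nil}
Every nilpotent Lie algebra has the Lie property.
\end{proposition}

\begin{proof}
Consider an algebraically irreducible representation of $B$, realized as a continuous representation on a Banach space, and let $\fh$ be the image of the Lie algebra. By Schur's lemma, the centre of $\fh$ consists of scalars. If $\fh$ were not abelian, then by nilpotency some commutator would be a non-zero scalar, contrary to the Wintner--Wielandt theorem. So $\fh$ consists of scalars and the representation is one dimensional.
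\end{proof}

\subsection{Statement of main results}
\label{ss:main}

\begin{theorem}
\label{t:main}
Let $A$ be an algebra of countable dimension with a separating filtration, and let $\cM$ be a properly infinite von Neumann algebra on a separable Hilbert space. Then there is a homomorphism $\pi\colon A\to\cM$ with kernel $\bigcap_NF^N$ such that

{\rm(A)}~every operator in $\pi(F^1)$ is quasinilpotent;

{\rm(B)}~the norm closure of $\pi(F^1)$ is a $C^*$-algebra;

{\rm(C)}~$\pi(F^1)$ is dense in $\cM$ in the strong operator topology.
\end{theorem}

For $\cM=\mathcal{B}(\ell^2)$ the $C^*$-algebra in (B) is irreducible. Its unitization is a semisimple non-commutative Banach algebra in which $\pi(A)$ is dense.

\begin{theorem}
\label{t:lie}
Let $\fg$ be a finitely generated Lie algebra whose lower central series does not stabilize. Then $U(\fg)$ has a separating filtration in which $F^1$ is the augmentation ideal. Consequently, $\fg$ has a representation by quasinilpotent operators on $\ell^2$ that generate a dense non-unital subalgebra of an irreducible $C^*$-algebra. In particular, $\fg$ does not have the Lie property.
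\end{theorem}

\begin{theorem}
\label{t:met}
A finitely generated metabelian Lie algebra has the Lie property if and only if its lower central series stabilizes.
\end{theorem}

\begin{corollary}
{\rm(A)}~A finitely generated residually nilpotent Lie algebra has the Lie property if and only if it is nilpotent.

{\rm(B)}~All members of a variety of Lie algebras have the Lie property if and only if all of them are nilpotent.
\end{corollary}

\begin{proof}
Sufficiency is Proposition~\ref{p:nil}, and necessity in (A) follows from Theorem~\ref{t:lie}. In (B), the free algebra of the variety on two generators is graded, hence residually nilpotent, and so nilpotent by (A). Thus the variety satisfies an identity $(\ad x)^ny=0$. By Zelmanov's theorem \cite{Z}, a Lie algebra of characteristic zero with such an identity is nilpotent.
\end{proof}

Theorem~\ref{t:main} is proved in \S\,\ref{ss:p1}, Theorem~\ref{t:lie} in \S\S\,\ref{ss:p2}--\ref{ss:p4}, and Theorem~\ref{t:met} in \S\,\ref{ss:p5}.

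\subsection{Proof of the theorem on self-adjoint closures}
\label{ss:p1}

Passing to a quotient, we assume that $\bigcap_NF^N=0$. Since $\cM$ is properly infinite, we can write $\cM=\mathcal{B}(\ell^2)\mathbin{\overline\otimes}\cN$ and regard the algebras $M_d(\cN)$ as its upper left corners.

The first lemma goes back to Kahan \cite{Ka}; cf.\ \cite[Lemma~2.1]{Sk}.

\begin{lemma}
\label{l:kahan}
For every $\delta>0$ there are a nilpotent matrix $Z$ and a diagonal matrix $H=\operatorname{diag}(1,h_2,\dots,h_l)$ with $h_j\in[-1,1]$ such that $\|Z-H\|<\delta$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the strictly upper triangular matrix of order $l$ with entries $1/(j-i)$ for $i<j$. Then $Z_0-Z_0^*$ is a Toeplitz matrix whose symbol $2\sqrt{-1}\sum_{k\ge1} k^{-1}\sin k\theta$ is bounded, so its norm is bounded independently of $l$. Testing on a constant vector shows that $\kappa:=\|Z_0+Z_0^*\|$ tends to infinity with $l$. Since the entries of $Z_0+Z_0^*$ are non-negative, $\kappa$ is an eigenvalue. Take $Z:=2Z_0/\kappa$ and $H:=(Z_0+Z_0^*)/\kappa$ for large $l$, and diagonalize $H$ by a unitary matrix.
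\end{proof}

\begin{lemma}
\label{l:step}
Let $\pi$ be a nilpotent representation of $A$ of size $d$. Let $E\subset F^1$ be finite, $b\in E$, $T\in M_d(\cN)$ with $\|T\|\le1$, and $\eps>0$. Then there are a nilpotent representation $\pi'$ of size $d'>d$, injective on the span of $E$, an element $q\in F^1$, and a $*$-preserving linear contraction $\Gamma\colon M_d(\cN)\to M_{d'}(\cN)$ of the form $\Gamma(X)=X\oplus\Gamma'(X)$ such that
$$
\|\pi'(a)-\Gamma(\pi(a))\|<\eps\qquad(a\in E).
$$
In addition, we can arrange either one of the following conditions:

{\rm(i)}~$\|\pi'(q)-\pi'(b)^*\|<\eps$;

{\rm(ii)}~$\|\pi'(q)-T\oplus T'\|<\eps$ for some $T'$ with $\|T'\|\le1$.
\end{lemma}

\begin{proof}
Take the projections \eqref{e:tri} for the algebra $\pi(F^1)$. For $X\in M_d(\cN)$ and a square scalar matrix $Y$ put
$$
X[Y]:=\sum_{i,j}Y^{|i-j|}\otimes p_iXp_j,\qquad\text{where }Y^0:=1 .
$$
On the upper triangular elements, the map $X\mapsto X[Y]$ is a homomorphism.

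For $h\in[-1,1]$ there is a probability measure $\mu_h$ on the unit circle with Fourier coefficients $h^{|j|}$, namely a Poisson or Dirac measure. With the unitaries $u_z:=\sum z^jp_j$ we have $X[h]=\int u_zXu_z^*\,d\mu_h(z)$. Therefore, for $H$ as in Lemma~\ref{l:kahan}, the map
$$
X\mapsto X[H]=X\oplus X[h_2]\oplus\dots\oplus X[h_l]
$$
is a $*$-preserving contraction.

Define a representation $\sigma$ of $\At$ by $\sigma(a):=\pi(a)[Z]$ and
$$
\sigma(t):=\pi(b)^*[Z]\ \text{ in case (i)},\qquad \sigma(t):=Z\otimes T\ \text{ in case (ii)}.
$$
The diagonal blocks of $\pi(b)^*$ and of the elements of $\pi(F^1)$ vanish. So $\sigma(\ker\chi)$ lies in the nilpotent algebra $Z\CC[Z]\otimes M_d(\cN)$, and $\sigma$ is nilpotent.

The number of projections $p_j$ does not depend on $\delta$. Hence, for small $\delta$, the operators $\sigma(a)$, $a\in E$, are as close as we wish to $\pi(a)[H]$. Likewise, $\sigma(t)$ is close to $(\pi(b)[H])^*$ in case (i) and to $H\otimes T$ in case~(ii). Theorem~\ref{t:app} with $r=1$ now gives $\pi'$ and $q$ satisfying all the inequalities, with $\Gamma(X):=X[H]\oplus0$.

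Finally, choose $n$ such that $F^n$ meets the span of $E$ trivially. By \eqref{e:contr}, the regular representation of $A/F^n$ is similar to one that is arbitrarily small on $E\cup\{q\}$. Adding it to $\pi'$ as a direct summand, and extending $\Gamma$ and $T'$ by zero, we obtain injectivity and preserve the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(a_i)$ be a sequence spanning $F^1$ in which every term occurs infinitely often. Let $(T_i)$ be a sequence in the unit ball of $\cM$ every tail of which is strongly dense in that ball. We construct nilpotent representations $\pi_k$ of increasing sizes $d_k$, starting from $\pi_1:=\chi_1$, $E_0:=\emptyset$ and $\eps_0:=1$. Denote by $P_k$ the identity of the corner $M_{d_k}(\cN)$.

Suppose that $\pi_k$ has been constructed and is injective on the span of $E_{k-1}$. Fix $n_k$ with $\pi_k(F^{n_k})=0$. Let $E_k$ consist of $E_{k-1}$, the elements $a_1,\dots,a_k$, the element $q_{k-1}$ from the previous step (if $k>1$), and all products
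\begin{equation}
\label{e:prod}
k^{n_k}a_{i_1}\cdots a_{i_{n_k}},\qquad i_1,\dots,i_{n_k}\le k .
\end{equation}
Choose $0<\eps_k\le\eps_{k-1}/2$ so small that every linear map whose values on $E_{k-1}$ are within $2\eps_k$ of those of $\pi_k$ is injective on the span of $E_{k-1}$. Apply Lemma~\ref{l:step} to $\pi_k$, $E_k$ and $\eps_k$ to obtain $\pi_{k+1}$ and $q_k$. If $k=2i-1$, use (i) with $b=a_i$. If $k=2i$, use (ii) with $T=P_kT_iP_k$.

For $a,b\in E_k$ and $j\ge k$, the properties of $\Gamma$ give
\begin{gather*}
\|\pi_{j+1}(a)\|\le\|\pi_j(a)\|+\eps_j,\qquad \|(\pi_{j+1}(a)-\pi_j(a))P_j\|\le\eps_j,\\
\|\pi_{j+1}(a)-\pi_{j+1}(b)^*\|\le\|\pi_j(a)-\pi_j(b)^*\|+2\eps_j .
\end{gather*}
The projections $P_j$ increase to $1$. So for every $a\in F^1$ the sequence $\pi_j(a)$ is bounded and converges strongly to some $\pi(a)\in\cM$. The map $\pi$ is multiplicative, and we extend it to $A$ by $\pi(1):=1$. The norm is weakly lower semicontinuous, so for $a,b\in E_k$
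\begin{gather}
\label{e:lim1}
\|\pi(a)\|\le\|\pi_k(a)\|+2\eps_k,\qquad\|(\pi(a)-\pi_k(a))P_k\|\le2\eps_k,\\
\label{e:lim2}
\|\pi(a)-\pi(b)^*\|\le\|\pi_k(a)-\pi_k(b)^*\|+4\eps_k .
\end{gather}

(A)~By \eqref{e:lim1}, the images of the elements \eqref{e:prod} have norm at most $1$. So for a finite sum $a=\sum c_ia_i$ the spectral radius of $\pi(a)$ is at most $k^{-1}\sum|c_i|$ for all large $k$, and hence is zero.

(B)~For $k=2i-1$, condition (i) and \eqref{e:lim2} at the index $k+1$ give $\|\pi(q_k)-\pi(a_i)^*\|\le3\eps_k$. Since each $a_i$ recurs infinitely often, the norm closure of $\pi(F^1)$ is self-adjoint.

(C)~For $k=2i$, condition (ii) and \eqref{e:lim1} at the index $k+1$ give
$$
\|\pi(q_k)\|\le2,\qquad\|\pi(q_k)P_k-P_kT_iP_k\|\le2\eps_k .
$$
Thus, if $T_i\to T$ strongly along a subsequence, then $\pi(q_{2i})\to T$ strongly along the same subsequence.

By \eqref{e:lim1} and the choice of $\eps_k$, the map $a\mapsto\pi(a)P_k$ is injective on the span of $E_{k-1}$. So $\pi$ is injective on $F^1$, and by (A) it is injective on $A$.
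\end{proof}

\subsection{Beginning of the proof of Theorem~\ref{t:lie}}
\label{ss:p2}

In view of Theorem~\ref{t:main}, we only have to construct the filtration. Exact linear identities in enveloping algebras were studied by Bergen and Passman \cite{BP}. Definition~\ref{d:sep} also excludes approximate identities, and in the absence of a grading this calls for a different argument.

Call a sequence $(\fg_n)_{n\ge1}$ of ideals of $\fg$ a \emph{tower} if
$$
\fg_n=\fg_{n+1}+\gamma_n\quad\text{and}\quad\gamma_n\not\subset\fg_{n+1}\qquad\text{for all }n .
$$
By hypothesis, $(\gamma_n)$ is a tower. Order the towers by termwise inclusion. The quotients $\fg/\gamma_n$ are finite dimensional, so the union of a chain of towers agrees with one of its members in any prescribed finite set of terms, and is therefore a tower. By Zorn's lemma we can fix a maximal tower $(\fg_n)$.

Put $\fl_m:=\fg/\fg_m$. This is a finite-dimensional nilpotent Lie algebra, $\dim\fl_m\ge m-1$, and $\gamma_n(\fl_m)=\fg_n/\fg_m$ for $n\le m$. Let $\fm$ be the augmentation ideal of $U:=U(\fg)$, and put
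\begin{equation}
\label{e:filt}
F^0:=U,\qquad F^N:=\fm^N+U\fg_N\quad(N\ge1).
\end{equation}
Since $\gamma_N\subset\fm^N$, we have $F^N=\fm^N+U\fg_m$ for every $m\ge N$. It follows that \eqref{e:filt} is a filtration with $F^1=\fm$. We shall prove that it is separating.

\subsection{Results auxiliary to the proof of Theorem~\ref{t:lie}}
\label{ss:p3}

The maximality of the tower is used only in the next lemma.

\begin{lemma}
\label{l:ideal}
For every $n$ there is $c_0$ such that, for all $m\ge n$, every ideal of $\fl_m$ of codimension at least $c_0$ is contained in $\gamma_n(\fl_m)$.
\end{lemma}

\begin{proof}
If $I$ is an ideal of a nilpotent Lie algebra $\fl$, then
\begin{equation}
\label{e:nak}
\gamma_j(\fl)\subset I+\gamma_{j+1}(\fl)\quad\Longrightarrow\quad\gamma_j(\fl)\subset I .
\end{equation}
For $j\ge n$ let $X_j$ be the set of $v\in\fl_{j+1}$ that have non-zero image in $\fl_n$ and generate an ideal not containing $\gamma_j(\fl_{j+1})$. This ideal is spanned by finitely many vectors depending linearly on $v$, so $X_j$ is constructible. By \eqref{e:nak}, the projection maps $X_{j+1}$ into $X_j$.

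Suppose that all $X_j$ are non-empty. Images of constructible sets are constructible, and a decreasing sequence of non-empty constructible sets over $\CC$ has non-empty intersection. So we can successively choose compatible elements of $X_n,X_{n+1},\dots$, each lying in the images of all the later sets. They determine compatible elements $v_j\in\fl_j$ for all $j\ge1$. Let $\fg_j'\subset\fg$ be the preimage of the ideal generated by $v_j$. Then $\fg'_j=\fg'_{j+1}+\gamma_j$. Also $\gamma_j\not\subset\fg'_{j+1}$, by definition for $j\ge n$ and by \eqref{e:nak} for smaller~$j$. Thus $(\fg'_j)$ is a tower containing $(\fg_j)$ with $\fg'_n\ne\fg_n$, which contradicts maximality.

Hence $X_j=\emptyset$ for some $j$. Put $c_0:=\dim\fl_j+1$. For $m\le j$ there is nothing to prove. If $m>j$ and an ideal $I$ of $\fl_m$ is not contained in $\gamma_n(\fl_m)$, then its image in $\fl_{j+1}$ contains $\gamma_j(\fl_{j+1})$. By \eqref{e:nak}, $I\supset\gamma_j(\fl_m)$, so the codimension of $I$ is less than $c_0$.
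\end{proof}

Let $G_m$ be the simply connected complex Lie group with Lie algebra $\fl_m$. It is a unipotent algebraic group, and polynomials on it are understood in exponential coordinates. The group $G_m\times G_m$ acts on $G_m$ by $x\mapsto gxh^{-1}$. The stabilizer of $x$ has Lie algebra
$$
\fh_x:=\{(\Ad_xv,v)\colon v\in\fl_m\}.
$$

\begin{lemma}
\label{l:borel}
For every $n$ there is $m\ge n$ such that some sequence of subalgebras $\fh_x$, $x\in G_m$, converges in the Grassmannian of $\fl_m\oplus\fl_m$ to a subalgebra $\fk\subset\gamma_n(\fl_m)\oplus\gamma_n(\fl_m)$.
\end{lemma}

\begin{proof}
Take $c_0$ from Lemma~\ref{l:ideal}, and let $y_1,\dots,y_d$ generate $\fg$. Then $[\fl_m,\fl_m]=\sum_j[y_j,\fl_m]$ has codimension at most $d$ in $\fl_m$. Since $\dim\fl_m\to\infty$, we can choose $m\ge n$ and $y\in\fl:=\fl_m$ such that $\ad y$ has rank at least $2c_0$.

A nilpotent Jordan block of order $k$ is the image of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in the $k$-dimensional irreducible representation of $\mathfrak{sl}_2$. Give each Jordan block of $\ad y$ an $\mathrm{SU}_2$-invariant inner product and make different blocks orthogonal. On a block of order $k$, the singular values of $\exp(s\ad y)$ are then $\tau^{k-1},\tau^{k-3},\dots,\tau^{1-k}$, where $\tau$ is the norm of $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Since $\lfloor k/2\rfloor\ge(k-1)/2$, at least $c_0$ singular values on $\fl$ tend to $\infty$ as $s\to\infty$, and at least $c_0$ tend to $0$. Therefore every limit point $\fh$ of $\fh_{\exp(sy)}$ satisfies
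\begin{equation}
\label{e:dim}
\dim\bigl(\fh\cap(\fl\oplus0)\bigr)\ge c_0,\qquad\dim\bigl(\fh\cap(0\oplus\fl)\bigr)\ge c_0 .
\end{equation}

The subalgebras $\fh_x$ form one orbit of $G_m\times G_m$ in the Grassmannian, and the Euclidean and Zariski closures of this orbit coincide. The points of the closure that satisfy \eqref{e:dim} form a non-empty, invariant, Zariski closed set. By Borel's theorem \cite[Theorem~10.4]{Bo}, a connected solvable algebraic group acting on a non-empty projective variety has a fixed point. Such a point $\fk$ is an ideal of $\fl\oplus\fl$ of dimension $\dim\fl$. By \eqref{e:dim}, both projections of $\fk$ are ideals of $\fl$ of codimension at least $c_0$. Now apply Lemma~\ref{l:ideal}.
\end{proof}

\begin{lemma}
\label{l:pol}
Let $\fh_i\to\fk$ be a convergent sequence of subalgebras of the Lie algebra of a unipotent complex algebraic group. Then every polynomial that is right invariant under $\exp\fk$ is a limit of polynomials of bounded degree, each of which is right invariant under some $\exp\fh_i$.
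\end{lemma}

\begin{proof}
We use weak Malcev bases; see \cite[\S\S\,1.1, 1.2]{CG}, where the proofs also work over $\CC$. Every subalgebra is a member of a full flag of subalgebras. If $e_1,\dots,e_l$ is a basis whose tails span the members of such a flag, then
$$
\varphi(s):=\exp(s_1e_1)\cdots\exp(s_le_l)
$$
is a polynomial bijection of $\CC^l$ onto the group, with polynomial inverse. The products corresponding to a tail form the subgroup corresponding to that tail.

Choose such a basis for each $\fh_i$, orthonormal with respect to a fixed inner product. After passing to a subsequence, these bases converge to a basis of the same kind for $\fk$. So the corresponding maps $\varphi_i$, whose degrees are bounded by the nilpotency class, converge to the map $\varphi$ for $\fk$. The inverse of a polynomial automorphism of $\CC^l$ of degree $p$ has degree at most $p^{l-1}$ \cite{BCW}, and its Taylor coefficients at the origin depend continuously on the automorphism when the origin is fixed. Hence the $\varphi_i^{-1}$ have bounded degree and converge to $\varphi^{-1}$.

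If $f$ is right invariant under $\exp\fk$, then $f\circ\varphi$ depends only on the first $l-\dim\fk$ coordinates. So the polynomials $f\circ\varphi\circ\varphi_i^{-1}$ are as required.
\end{proof}

\begin{lemma}
\label{l:down}
Let $\Phi\in U\otimes U$ and $c\ge1$. If $\Phi(F^N)\subset F^{N+c}$ for all sufficiently large $N$, then $\Phi(U)\subset F^c$.
\end{lemma}

\begin{proof}
Take a linear functional $\xi$ on $\fg$ vanishing on $\fg_2$, and $x\in\fg$ with $\xi(x)=1$. The functional extends to a locally nilpotent derivation $\partial$ of $U$ with $\partial F^{N+1}\subset F^N$. In fact equality holds, since for $u\in F^N$ the element
$$
\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,x^{k+1}\partial^ku
$$
belongs to $F^{N+1}$ and is mapped to $u$ by $\partial$.

The commutator of $\partial$ with the operator $\Phi$ is given by the tensor $(\partial\otimes1+1\otimes\partial)\Phi$. So $(\ad\partial)^p\Phi=0$ for some $p\ge1$, that is,
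\begin{equation}
\label{e:ad}
\Phi\partial^p=\sum_{j=1}^p(-1)^{j+1}\binom pj\partial^j\Phi\partial^{p-j}.
\end{equation}
Suppose that $\Phi(F^{N'})\subset F^{N'+c}$ for all $N'>N$. Write $u\in F^N$ as $\partial^pv$ with $v\in F^{N+p}$. For $j\ge1$ we have $\partial^{p-j}v\in F^{N+j}$, and hence $\partial^j\Phi\partial^{p-j}v\in F^{N+c}$. By \eqref{e:ad}, $\Phi(u)\in F^{N+c}$. Descending induction brings us to $N=0$.
\end{proof}

\subsection{The end of the proof of Theorem~\ref{t:lie}}
\label{ss:p4}

Fix $n$. By Lemma~\ref{l:down}, it suffices to find $c\ge n$ such that $\Phi(U)\subset F^c$ implies $\Phi\in J_n$. Take $m$ and $\fk$ from Lemma~\ref{l:borel} and put $G:=G_m$. Let $\mathcal S$ be the linear span of the functions
$$
(g,h)\mapsto f(gxh^{-1}),\qquad x\in G,\quad f\text{ a polynomial on }G .
$$
A polynomial $\psi$ on $G\times G$ that is right invariant under $\exp\fh_x$ satisfies $\psi(g,h)=\psi(gxh^{-1}x^{-1},1)$, and so belongs to $\mathcal S$. The elements of $\mathcal S$ of degree at most a given bound form a finite-dimensional, hence closed, subspace. So by Lemma~\ref{l:pol}, $\mathcal S$ contains every polynomial that is right invariant under $\exp\fk$.

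Put $R_c:=U/(\fm^c+U\fg_m)$; in particular, $R_n=U/F^n$. The exponential series defines a homomorphism from $G$ to the group of units of $R_c$. Its range spans $R_c$, since the span is a subalgebra containing the logarithms. The translates of a polynomial on $G$ span a finite-dimensional unipotent representation. Hence every polynomial on $G$ is given by a linear functional on $R_c$ for all large $c$.

Let $\omega$ be a linear functional on $R_n\otimes R_n$. The polynomial $\omega(g\otimes h^{-1})$ is right invariant under $\exp\fk$, because $\fg_n$ has zero image in $R_n$. Therefore
$$
\omega(g\otimes h^{-1})=\sum_jf_j(gx_jh^{-1})
$$
for finitely many $x_j\in G$ and linear functionals $f_j$ on $R_c$. Since $R_n$ is finite dimensional, one number $c\ge m$ serves for all $\omega$. The tensors $g\otimes h^{-1}$ span $R_c\otimes R_c$, so
$$
\omega(\Phi)=\sum_jf_j(\Phi(x_j))\qquad\text{for all }\Phi\in U\otimes U,
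$$
where $\Phi(x_j)$ is computed in $R_c$.

If $\Phi(U)\subset F^c$, then $\Phi$ acts as zero on $R_c$, since $F^c\subset\fm^c+U\fg_m$. So $\omega(\Phi)=0$ for all $\omega$, which means that $\Phi\in J_n$. This proves Theorem~\ref{t:lie}.\qed

\subsection{Proof of the theorem on metabelian Lie algebras}
\label{ss:p5}

\begin{proof}[Proof of Theorem~\ref{t:met}]
Necessity follows from Theorem~\ref{t:lie}. For sufficiency, replace $\fg$ by its image and assume that $\fg\subset B$ topologically generates $B$. Let $x_1,\dots,x_d$ generate $\fg$, and let $\fn\subset\gamma_2$ be the term at which the lower central series stabilizes. We first show that all sufficiently long products of elements of $\fn$ vanish in $B$.

The operators $\ad x_j$ commute on the abelian ideal $\gamma_2$ and make it a finitely generated module over the polynomial ring in $d$ variables. The submodule $\fn$ is also finitely generated, and $[\fg,\fn]=\fn$. By Nakayama's lemma there is a polynomial $p$ without constant term such that $p(\ad x_1,\dots,\ad x_d)$ is the identity on $\fn$. Let $l\ge1$ bound its degree, and let $C\ge1$ bound the sum of the moduli of its coefficients.

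The operators $\ad x_j$ also commute on the closed commutative subalgebra generated by $\fn$. On this subalgebra, $\alpha_z:=\exp(\sum z_j\ad x_j)$ is an action of $\CC^d$ by automorphisms, and $\|\alpha_z\|\le e^{\kappa|z|}$ for some $\kappa$, where $|z|:=\max|z_j|$. For $a_1,\dots,a_n\in\fn$ consider the entire function
\begin{align*}
f(z^1,\dots,z^n)&:=\alpha_{z^1}(a_1)\cdots\alpha_{z^n}(a_n)\\
&\phantom{:}=\alpha_{z^1}\bigl(a_1\,\alpha_{z^2-z^1}(a_2\,\alpha_{z^3-z^2}(a_3\cdots))\bigr).
\end{align*}
Its norm is at most $Me^{\kappa L}$, where $M:=\prod\|a_i\|$ and $L$ is the length of the polygonal line $0,z^1,\dots,z^n$. Since the factors commute, we may visit the points in any order.

Let $|z^i|\le R$ for all $i$. Divide the cube $[-R,R]^{2d}$ into $h^{2d}$ equal cubes and visit the points cube by cube, as in the usual estimate for the travelling salesman problem. This gives $L\le R(2h^{2d}+3n/h)$. Choosing first $h$ and then $n$ large, independently of $R$ and the $a_i$, we obtain
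\begin{equation}
\label{e:type}
\|f(z^1,\dots,z^n)\|\le M\exp\Bigl(\frac{nR}{2eCl}\Bigr)\qquad\text{when }|z^i|\le R .
\end{equation}

For every $k\ge1$ we have
$$
a_1\cdots a_n=\bigl(p(\partial_{z^1})^k\cdots p(\partial_{z^n})^kf\bigr)(0).
$$
The right-hand side is a combination of derivatives $\partial_{z^1}^{\beta_1}\cdots\partial_{z^n}^{\beta_n}f(0)$ with $k\le|\beta_i|\le lk$, and the sum of the moduli of the coefficients is at most $C^{kn}$. Take $R:=eClk$. Then $\beta_i!\,R^{-|\beta_i|}\le(eC)^{-k}$, so Cauchy's inequalities and \eqref{e:type} give
$$
\|a_1\cdots a_n\|\le C^{kn}(eC)^{-kn}Me^{kn/2}=Me^{-kn/2}.
$$
Letting $k\to\infty$, we get $a_1\cdots a_n=0$.

Let $B_0$ be the algebra generated by $\fg$. Since $\fn B_0=B_0\fn$, the ideal of $B_0$ generated by $\fn$ is nilpotent. Its closure is a nilpotent ideal of $B$, so $\fn\subset\Rad B$. Thus the semisimple algebra $B/\Rad B$ is topologically generated by an image of the nilpotent Lie algebra $\fg/\fn$. By Proposition~\ref{p:nil}, it is commutative.
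\end{proof}

For greater derived length we have proved only the necessity of stabilization.

\begin{question}
Which finitely generated solvable Lie algebras of derived length at least~$3$ have the Lie property?
\end{question}

\section{Algebras of quasinilpotent and nilpotent operators}
\label{s5}

\subsection{The Jordan and quantum planes}

We can now give the example that answers Questions~1 and~2 of the introduction simultaneously.

\begin{theorem}
\label{t:jordan}
There are operators $X$ and $Y$ on $\ell^2$ such that $XY-YX=Y^2$ and the non-unital algebra they generate is dense in an irreducible $C^*$-algebra. The closed Lie algebra generated by $X$ and $Y$ is metabelian and consists of quasinilpotent operators.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:main} to the Jordan plane (Example~\ref{e:planes}) with $\cM=\mathcal B(\ell^2)$. Since $[X,Y^k]=kY^{k+1}$, the closed Lie algebra is $\CC X+\CC Y+\mathcal C$, where $\mathcal C$ is the closure of $Y^2\CC[Y]$. Its derived algebra lies in $\mathcal C$, which is commutative.

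Let $S=\lambda X+\mu Y+V$ with $V\in\mathcal C$. If $\lambda=0$, then $S$ is quasinilpotent because $Y$ is. Otherwise, choose $V_k\in Y\CC[Y]$ with $\lambda[X,V_k]\to V$. Then
$$
e^{V_k}Se^{-V_k}=S-\lambda[X,V_k]\to\lambda X+\mu Y .
$$
The limit is quasinilpotent by Theorem~\ref{t:main}(A). Since the spectral radius is upper semicontinuous, $S$ is quasinilpotent too.
\end{proof}

Dosi \cite{Do} proved that operators satisfying $XY=\zeta YX$ with $0<|\zeta|\ne1$ generate a Banach algebra that is commutative modulo the radical, provided that one of them is compact. Example~\ref{e:planes} and Theorem~\ref{t:main} show that this proviso cannot be dropped.

\begin{corollary}
If $\zeta\ne0$ is not a root of unity, then there are quasinilpotent operators on $\ell^2$ that satisfy $XY=\zeta YX$ and generate a dense non-unital subalgebra of an irreducible $C^*$-algebra.
\end{corollary}

\subsection{Nil algebras}

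Finally, we show that a dense nil subalgebra of a $C^*$-algebra, as in Read's theorem, can be finitely generated.

\begin{theorem}
There are two operators on $\ell^2$ such that every polynomial in them without constant term is nilpotent and these polynomials are dense in an irreducible $C^*$-algebra.
\end{theorem}

\begin{proof}
By Golod's theorem \cite{Go}, there is an infinite-dimensional graded algebra $A$, generated by two elements of degree $1$, in which the ideal $F^1$ is nil. A graded ideal has finite codimension exactly when it contains some $A_N$. So by Zorn's lemma we can pass to an infinite-dimensional graded quotient and assume that every non-zero graded ideal contains some $F^N$. Then (G1) holds. By Proposition~\ref{p:gr} and Theorem~\ref{t:main}, it remains to verify (G2), which we do by a standard centroid argument.

Let $a,b\ne0$ be homogeneous, with $axb=bxa$ for all $x$ and $\delta:=\deg b-\deg a\ge0$. If $\sum u_iav_i=0$, then $(\sum u_ibv_i)xa=\sum u_iav_ixb=0$ for all $x$, so $\sum u_ibv_i=0$ by (G1). The converse holds by symmetry. Thus $a\mapsto b$ defines an injective bimodule map $\varphi\colon AaA\to A$ of degree $\delta$. Choose $N$ with $F^N\subset AaA$; then $\varphi(F^N)\subset F^N$.

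Suppose that $\delta>0$. The graded ideal $\varphi(F^N)$ has finite codimension. So $F^N$ is a finitely generated torsion-free module over the polynomial ring $\CC[\varphi]$, and hence is free. Left multiplication, which is faithful by (G1), embeds $A$ in a matrix algebra over $\CC[\varphi]$. A nil algebra of matrices over a field is nilpotent, so $A$ is finite dimensional, a contradiction.

Hence $\delta=0$, and $\varphi$ has an eigenvalue $\lambda$ on $A_N$. The kernel $I$ of $\varphi-\lambda$ is a non-zero graded ideal, and $bv=\varphi(av)=a\varphi(v)=\lambda av$ for $v\in I$. By (G1), $b=\lambda a$.
\end{proof}

\end{document}
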